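\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\DeclareMathOperator{\Span}{Span}
\newcommand*{\C}{\mathbb C}
\renewcommand*{\P}{\mathbb P}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\dd}{\,\mathrm{d}}

\title{\textbf{The explicit Kronecker-Weyl theorems by induction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bailleul's explicit Kronecker-Weyl theorems, discrete and continuous, for arbitrary real frequencies. The two theorems are proved together, each serving as the induction step for the other. The argument needs only the pigeonhole principle, uniform continuity and Fubini's theorem. It uses neither approximation by trigonometric polynomials nor Kronecker's density theorem. As an application, we recover existence results for the densities arising in prime number races.
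\end{abstract}

\section{Introduction}

\subsection{Context}

Let $\T$ be the unit circle and let $\theta_1,\dots,\theta_r$ be real numbers. The Kronecker-Weyl theorem \cite{Weyl} describes how the point $(e^{i\theta_1t},\dots,e^{i\theta_rt})$ is distributed in $\T^r$ when $t$ runs through the integers (the discrete case) or the reals (the continuous case). Since the work of Rubinstein and Sarnak \cite{RS} it has been a basic tool for prime number races. There the $\theta_j$ come from zeros of $L$-functions, and linear relations between them cannot be ruled out. With this in mind, Bailleul \cite{Bai} expressed the orbit closure and the limiting measure directly in terms of those relations. See \cite[Appendix B]{MN} for the continuous case, and \cite[Section 2]{BG} for a related reduction in the discrete case.

We know of two standard ways to prove such statements. The first is Weyl's: one computes the averages of monomials, then reaches all continuous functions through the theorem of Fej\'er or that of Stone and Weierstrass. This is the method of \cite{Bai}, and of recent accounts such as \cite{Bar, HR}. The computation is short, but it rests on the approximation theorem. The second way has two stages. One proves Kronecker's theorem that the orbit is dense \cite[Chapter XXIII]{HW}, and then one proves that a rotation with dense orbits is uniquely ergodic \cite[Chapter 6]{Wal}.

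The proof given here has a single stage and rests on no auxiliary theorem of this kind. It consists of two observations.
\begin{itemize}
\item[i)] A time average on $\T^m$, cut at each turn of the last coordinate, is a discrete average on $\T^{m-1}$.
\item[ii)] A discrete average on $\T^m$, taken along a suitable arithmetic progression, moves in very small steps. It is therefore a Riemann sum for a time average on $\T^m$.
\end{itemize}
Alternating them brings the dimension down to zero, where there is nothing to prove.

The closest earlier work is Estermann's inductive proof of Kronecker's density theorem (\cite{Est}, reproduced in \cite[Chapter XXIII]{HW}). We borrow from it the idea of following a short vector in order to lose one dimension. Our contribution is to run this induction on averages rather than on points. It then gives equidistribution at once, in both settings, and density comes out as a consequence. We have not found this form of the argument in the literature. Observation i) is the classical passage to a cross-section; compare Beck, Chen and Yang \cite[Theorem 1]{BCY}, whose own step up in dimension, on translation surfaces, takes the torus case as an input. In dimension one, elementary proofs of equidistribution are well known, see for instance \cite{Mik}.

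\subsection{Organization of the paper and statements of results}

We use the data of \cite{Bai}. In the discrete case, reorder the $\theta_j$ so that $2\pi,\theta_1,\dots,\theta_m$ is a basis of $\Span_\Q(\pi,\theta_1,\dots,\theta_r)$. In the continuous case, reorder them so that $\theta_1,\dots,\theta_m$ is a basis of $\Span_\Q(\theta_1,\dots,\theta_r)$. The value $m=0$ is allowed. In both cases
\begin{equation}\label{rel}
\theta_j=2\pi c_j+\sum_{k=1}^m b_{k,j}\theta_k \qquad (m<j\le r)
\end{equation}
with rational $c_j$ and $b_{k,j}$, and all $c_j$ vanish in the continuous case. Let $d\geq 1$ be the least common denominator of these rationals and put $h_{k,j}=db_{k,j}$. Define the homomorphism
$$\varphi:\T^m\to\T^r,\qquad \varphi(z)=\Big(z_1^d,\dots,z_m^d,\ \prod_{k=1}^m z_k^{h_{k,m+1}},\dots,\prod_{k=1}^m z_k^{h_{k,r}}\Big).$$
Let $H_\theta=\varphi(\T^m)$, let $\mu_{H_\theta}$ be its normalized Haar measure, and let $\nu_\theta=(e^{i\theta_1},\dots,e^{i\theta_r})$. In Section \ref{main} we prove the following two results, which are \cite[Theorems 1.3 and 1.4]{Bai}.

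\begin{thm}[Discrete case]\label{disc}
The closure of $\Gamma_\theta=\{\nu_\theta^n\mid n\in\Z\}$ is $\bigcup_{a=0}^{d-1}\nu_\theta^aH_\theta=\langle\nu_\theta\rangle H_\theta$. Its normalized Haar measure is $\mu_\theta=\frac1d\sum_{a=0}^{d-1}\mu_a$, where $\mu_a$ is the translate of $\mu_{H_\theta}$ by $\nu_\theta^a$. For every continuous $f:\T^r\to\C$,
$$\lim_{X\to+\infty}\frac1X\sum_{0\le n<X}f(\nu_\theta^n)=\int f\dd\mu_\theta.$$
\end{thm}

\begin{thm}[Continuous case]\label{cont}
The closure of $\{(e^{i\theta_1t},\dots,e^{i\theta_rt})\mid t\in\R\}$ is $H_\theta$. For every continuous $f:\T^r\to\C$,
$$\lim_{X\to+\infty}\frac1X\int_0^X f(e^{i\theta_1t},\dots,e^{i\theta_rt})\dd t=\int f\dd\mu_{H_\theta}.$$
\end{thm}

Section \ref{app} is not needed for these proofs. It deduces the density theorems \cite[Theorems 1.5 and 1.6]{Bai}, and the existence criterion behind \cite[Theorem 1.7]{Bai}.

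\medskip
\noindent\textbf{Notations.} For a real vector $x$ we write $e^{ix}=(e^{ix_1},e^{ix_2},\dots)$ and $|x|=\max_k|x_k|$. We put $\theta=(\theta_1,\dots,\theta_r)$ and $\theta'=(\theta_1,\dots,\theta_m)$. \emph{Independent} means linearly independent over $\Q$. The normalized Lebesgue measure on $\T^m$ is denoted by $\lambda$, for every $m$, and $\T^0$ is a point. The image of $\lambda$ under $\varphi$ is a translation-invariant probability measure on $H_\theta$, so it equals $\mu_{H_\theta}$.

\section{Explicit Kronecker-Weyl theorems}\label{main}

The average of a bounded function up to $X$ changes by $O(1/X)$ when $X$ changes by $O(1)$. In each limit below we may therefore restrict $X$ to the multiples of any fixed positive number.

\begin{thm}\label{ind}
Let $m\ge0$, let $\alpha\in\R^m$ and let $g:\T^m\to\C$ be continuous.
\begin{itemize}
\item[$(C_m)$] If $\alpha_1,\dots,\alpha_m$ are independent, then $\displaystyle\frac1X\int_0^X g(e^{it\alpha})\dd t\to\int g\dd\lambda$.
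\item[$(D_m)$] If $2\pi,\alpha_1,\dots,\alpha_m$ are independent, then $\displaystyle\frac1X\sum_{0\le n<X} g(e^{in\alpha})\to\int g\dd\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Both statements are trivial for $m=0$. Let $m\ge1$.

\medskip
\noindent\emph{$(D_{m-1})$ implies $(C_m)$.} Put $\tau=2\pi/|\alpha_m|$ and write $\tau\alpha=(\beta,\pm2\pi)$, so that $2\pi,\beta_1,\dots,\beta_{m-1}$ are independent. The function
$$G(z)=\int_0^1 g\big(ze^{is\beta},e^{\pm2\pi is}\big)\dd s$$
is continuous on $\T^{m-1}$. By Fubini's theorem and translation invariance, $\int G\dd\lambda=\int g\dd\lambda$. The substitution $t=(n+s)\tau$ on each interval $[n\tau,(n+1)\tau]$, followed by $(D_{m-1})$, gives
$$\frac1{N\tau}\int_0^{N\tau}g(e^{it\alpha})\dd t=\frac1N\sum_{n=0}^{N-1}G(e^{in\beta})\longrightarrow\int g\dd\lambda .$$

\noindent\emph{$(C_m)$ implies $(D_m)$.} Let $\varepsilon>0$. Choose $\delta>0$ such that $|g(ze^{ix})-g(z)|\le\varepsilon$ for all $z$ whenever $|x|\le\delta$. Cover $[0,2\pi)^m$ by finitely many cubes of side $\delta$. Two of the points $0,\alpha,2\alpha,\dots$ lie in the same cube modulo $2\pi\Z^m$. Subtracting them, we find an integer $q\ge1$ and $p\in\Z^m$ such that
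$$u=q\alpha-2\pi p\quad\text{satisfies}\quad|u|\le\delta .$$
The coordinates of $u$ are independent: if $k\in\Q^m$ and $k\cdot u=0$, then $q\,k\cdot\alpha=2\pi\,k\cdot p$, which forces $k=0$.

For integers $a$ and $n$ we have $e^{i(a+qn)\alpha}=e^{ia\alpha}e^{inu}$. By the choice of $\delta$, the value of $g$ at this point is within $\varepsilon$ of $\int_n^{n+1}g(e^{ia\alpha}e^{itu})\dd t$. Averaging over $0\le a<q$ and $0\le n<N$, we get
$$\bigg|\frac1{qN}\sum_{n=0}^{qN-1}g(e^{in\alpha})-\frac1q\sum_{a=0}^{q-1}\frac1N\int_0^N g(e^{ia\alpha}e^{itu})\dd t\bigg|\le\varepsilon .$$
Apply $(C_m)$ to the vector $u$ and the functions $z\mapsto g(e^{ia\alpha}z)$. It shows that each of the $q$ time averages tends to $\int g\dd\lambda$ as $N\to+\infty$. Hence $\frac1X\sum_{0\le n<X}g(e^{in\alpha})$ is within $2\varepsilon$ of $\int g\dd\lambda$ for all large $X$.
\end{proof}

Each of the explicit theorems is now obtained by one substitution.

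\subsection{The discrete case}

\begin{proof}[Proof of Theorem \ref{disc}]
Multiplying \eqref{rel} by $d$ shows that $\nu_\theta^d=\varphi(e^{i\theta'})$. Therefore
\begin{equation}\label{subd}
\nu_\theta^{a+dn}=\nu_\theta^a\,\varphi(e^{in\theta'})\qquad(a,n\in\Z).
\end{equation}
Applying $(D_m)$ to $g(z)=\frac1d\sum_{a=0}^{d-1}f(\nu_\theta^a\varphi(z))$ gives
$$\frac1{dN}\sum_{n=0}^{dN-1}f(\nu_\theta^n)=\frac1N\sum_{n=0}^{N-1}g(e^{in\theta'})\longrightarrow\int g\dd\lambda=\int f\dd\mu_\theta .$$

Since $\nu_\theta^d\in H_\theta$, the compact set $K=\bigcup_{a=0}^{d-1}\nu_\theta^aH_\theta$ is the group $\langle\nu_\theta\rangle H_\theta$, and it contains $\Gamma_\theta$. For the same reason $\mu_\theta$ is invariant under $\nu_\theta$ as well as $H_\theta$, so it is the Haar measure of $K$. Finally, take for $f$ the distance to $\Gamma_\theta$. The limit above is then $0$, so the continuous function $g\ge0$ vanishes identically. Thus $f=0$ on $K$, that is, $K=\overline{\Gamma_\theta}$.
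\end{proof}

\subsection{The continuous case}

\begin{proof}[Proof of Theorem \ref{cont}]
Here all $c_j$ vanish, so \eqref{rel} gives
\begin{equation}\label{subc}
e^{it\theta}=\varphi(e^{it\theta'/d})\qquad(t\in\R).
\end{equation}
The limit formula is $(C_m)$ for $g=f\circ\varphi$ and $\alpha=\theta'/d$. The orbit lies in the compact set $H_\theta$ by \eqref{subc}. Taking for $f$ the distance to the orbit shows, as before, that it is dense there.
\end{proof}

\section{Applications}\label{app}

We quote two standard facts, which were not used above.
\begin{itemize}
\item[(P)] If probability measures $\sigma_X$ on a metric space converge weakly to $\sigma$, then $\limsup\sigma_X(A)\le\sigma(A)$ for closed $A$, and $\sigma_X(A)\to\sigma(A)$ for Borel $A$ with $\sigma(\partial A)=0$ \cite[Theorem 2.1]{Bil}.
\item[(Z)] The zeros of a real-analytic function on $\R^m$ form a Lebesgue null set, unless the function vanishes identically \cite[Lemma 5]{BG}.
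\end{itemize}
Densities are natural densities, in the non-negative integers or in $\R^+$.

\subsection{Finitely many frequencies}

Let $Z_\theta=\varphi(Z)$, where $Z$ is a uniform random variable on $\T^m$. The argument below follows \cite[Section 2]{BG}.

\begin{prop}\label{dens}
Let $f_1,\dots,f_D\in\C(X_1,\dots,X_r)$ have no poles on $\T^r$ and take real values there. Put $F_j(t)=f_j(e^{it\theta})$.
\begin{itemize}
\item[i)] With the discrete data, the integers $n\ge0$ such that $F_1(n)>\dots>F_D(n)$ have density
$$\frac1d\sum_{a=0}^{d-1}\P\big(f_1(\nu_\theta^aZ_\theta)>\dots>f_D(\nu_\theta^aZ_\theta)\big).$$
\item[ii)] With the continuous data, the reals $t\ge0$ such that $F_1(t)>\dots>F_D(t)$ have density $\P\big(f_1(Z_\theta)>\dots>f_D(Z_\theta)\big)$.
\end{itemize}
\end{prop}

\begin{proof}
For $w\in\T^r$, let $U_w\subset\T^m$ be the set where the $D-1$ real-analytic functions $z\mapsto(f_j-f_{j+1})(w\varphi(z))$ are all positive. If one of them vanishes identically, then $U_w$ is empty. Otherwise $\partial U_w$ lies in the union of their zero sets, which is null by (Z). In either case $\lambda(\partial U_w)=0$.

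By \eqref{subd}, the inequalities hold at $a+dn$ exactly when $e^{in\theta'}\in U_{\nu_\theta^a}$. By $(D_m)$ and (P), such $n$ have density $\lambda(U_{\nu_\theta^a})$. Averaging over $a$ gives i). For ii), use \eqref{subc}, $(C_m)$ and $w=1$ in the same way.
\end{proof}

\subsection{Infinitely many frequencies}

Write $\|F\|=\limsup_{X\to+\infty}\frac1X\int_0^X|F(t)|\dd t$. The next criterion goes back to Devin \cite{Dev}. It is the existence statement of \cite[Theorem 3.2 ii)]{Bai}, which is combined there with an explicit formula to treat races over number fields.

\begin{prop}
Let $\Theta=\{\theta_1,\theta_2,\dots\}$ consist of distinct positive reals, and suppose that $\Span_\Q\Theta=\Span_\Q T\oplus\Span_\Q(\Theta\setminus T)$ for a finite set $T\subset\Theta$. Let $F_1,\dots,F_D:\R^+\to\R$ be locally integrable, with $\|F_j-F_{j,N}\|\to0$ as $N\to+\infty$, where
$$F_{j,N}(t)=a_{0,j}+2\operatorname{Re}\sum_{n=1}^N a_{n,j}e^{i\theta_nt}\qquad(a_{0,j}\in\R,\ a_{n,j}\in\C).$$
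Assume that for each $j<D$ some $\theta_n\in T$ satisfies $a_{n,j}\ne a_{n,j+1}$. Then $A=\{t\ge0\mid F_1(t)>\dots>F_D(t)\}$ has a density.
\end{prop}

\begin{proof}
Take $N$ such that $T\subset\{\theta_1,\dots,\theta_N\}$, and put $\Delta_j=F_j-F_{j+1}$ and $\Delta_{j,N}=F_{j,N}-F_{j+1,N}$. Choose a basis $\alpha$ of $\Span_\Q T$ in which the elements of $T$ have integer coordinates. Choose $\alpha'$ likewise for $\{\theta_1,\dots,\theta_N\}\setminus T$. The coordinates of $(\alpha,\alpha')$ are independent, and
$$\Delta_{j,N}(t)=P_j(e^{it\alpha})+Q_{j,N}(e^{it\alpha'})$$
for real-valued Laurent polynomials $P_j$ and $Q_{j,N}$. Here $P_j$ collects the frequencies in $\pm T$, so it is non-constant and does not depend on $N$.

By Theorem \ref{ind}, (P) and Fubini's theorem, the set $\{|\Delta_{j,N}|\le\varepsilon\}$ has upper density at most
$$\rho_j(\varepsilon)=\sup_{x\in\R}\lambda\{z\mid|P_j(z)-x|\le\varepsilon\}.$$
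By (Z), the distribution function of $P_j$ is continuous, hence uniformly continuous. So $\rho_j(\varepsilon)\to0$ as $\varepsilon\to0$.

The set $A_N=\{F_{1,N}>\dots>F_{D,N}\}$ has a density by Proposition \ref{dens}. It agrees with $A$ outside the sets $\{|\Delta_{j,N}|\le\varepsilon\}$ and $\{|\Delta_j-\Delta_{j,N}|>\varepsilon\}$. By Markov's inequality, the upper and lower densities of $A$ therefore differ by at most
$$2\sum_{j<D}\Big(\rho_j(\varepsilon)+\frac{\|\Delta_j-\Delta_{j,N}\|}{\varepsilon}\Big).$$
Let $N\to+\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai} A. Bailleul, \emph{Explicit Kronecker-Weyl theorems and applications to prime number races}, arXiv:2007.05763.

\bibitem{Bar} L. Baroni, \emph{Kronecker flow on the infinite torus}, arXiv:2604.02213.

\bibitem{BCY} J. Beck, W. W. L. Chen and Y. Yang, \emph{A note on the Kronecker--Weyl equidistribution theorem}, arXiv:2404.00077.

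\bibitem{BG} J. P. Bell and S. Gerhold, \emph{On the positivity set of a linear recurrence sequence}, Israel J. Math. 157 (2007), 333--345. Numbering as in arXiv:math/0506398.

\bibitem{Bil} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{Dev} L. Devin, \emph{Limiting properties of the distribution of primes in an arbitrarily large number of residue classes}, Canad. Math. Bull. 63 (2020).

\bibitem{Est} T. Estermann, \emph{A proof of Kronecker's theorem by induction}, J. London Math. Soc. 8 (1933), 18--20.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 4th ed., Oxford University Press, 1960.

\bibitem{HR} S. M. Hesseling and F. A. Ram\'irez, \emph{Duffin--Schaeffer examples, real residue systems, and Bohr-set primes}, arXiv:2602.23511.

\bibitem{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, arXiv:1710.00088.

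\bibitem{Mik} A. Miklavc, \emph{Elementary proofs of two theorems on the distribution of numbers $n\theta \pmod 1$}, Proc. Amer. Math. Soc. 39 (1973), 279--280.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

\bibitem{Wal} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. 77 (1916), 313--352.

\end{thebibliography}

\end{document}
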